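\documentclass[12pt,onecolumn,oneside]{IEEEtran}
\usepackage{amsmath,amssymb,dsfont,cite}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\ind}{\mathds{1}}
\newcommand{\Rlow}{\underline{R}}
\newcommand{\Rv}{\widetilde{R}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title{Necessary and Sufficient Conditions for Consistent Estimation of the Rate-Distortion Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harrison and Kontoyiannis proved that the rate-distortion function of the empirical distribution, the ``plug-in'' estimator, is strongly consistent under continuity and compactness assumptions. We determine what happens without these assumptions. For every measurable distortion measure and every stationary ergodic source, the estimator converges with probability 1 at all distortion levels but at most one. Unless the true function is identically infinite, the limit is correct if and only if an empirical Kuhn--Tucker condition holds. For memoryless sources we identify the limit: it is the rate-distortion function for an enlarged reproduction alphabet. We also identify it when the class of coding distributions is restricted, and for separable classes we find the exact worst case over all ergodic sources with a given marginal. Finally, we show that if any estimator is consistent in probability for all stationary ergodic sources, then the plug-in estimator is strongly consistent for all of them.
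\end{abstract}

\section{Introduction}

Let $X_1^n=(X_1,\dots,X_n)$ be data from a stationary ergodic source with unknown marginal distribution $P$, and suppose we want to know the first-order rate-distortion function $R(P,D)$ for a distortion measure $\rho$. The {\bf plug-in estimator} is $R(P_n,D)$, where $P_n$ is the empirical distribution of the data. Deciding whether it converges to $R(P,D)$ is the {\bf nonparametric problem}. In the more general {\bf parametric problem}, codebooks must be drawn from a family $\{Q_\theta:\theta\in\Theta\}$, and the best rate $R^\Theta(P,D)$ is estimated by $R^\Theta(P_n,D)$.

Both problems were posed by Harrison and Kontoyiannis \cite{HK}. They showed that, away from jumps in $D$, the estimator is asymptotically no larger than its target. Their main theorem is the matching lower bound. It assumes that $\Theta$ is a separable metric space, that the distortion depends continuously on $\theta$ (their condition A1), and that some sequence of empirical near-minimizers is relatively compact (their condition A2). Later work gave convergence rates for finite alphabets \cite{PCS} and for sub-Gaussian sources under squared error \cite{YENM}, neural estimators \cite{YM,LHS}, and existence theorems for optimal reproductions on noncompact alphabets \cite{ZFGW}. We know of no earlier necessary and sufficient condition for consistency.

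Some condition is needed. If $P$ is uniform on $[0,2\pi]$ and $\rho(x,y)=1-\cos(xy)$ for $y=1,2,\dots$, then $R(P,D)\geq(1-D)^2$ for $0<D<1$, yet the estimate is zero for every sample (Section~\ref{ex:cos}). So we ask whether the estimator always converges, what it converges to, and whether another estimator could do better.

Theorem~\ref{t:np} shows that the nonparametric estimator always converges, and says for which sources the limit is correct. Theorem~\ref{t:iid} gives the limit for memoryless sources in both problems. Neither theorem assumes continuity, compactness or moments. Theorem~\ref{t:erg} replaces the lower bound of \cite{HK} by one that holds with no assumptions, and shows that it is attained under a separability condition weaker than that of \cite{HK} combined with A1. Theorem~\ref{t:univ} shows that when the plug-in estimator fails for some ergodic source, so does every other estimator.

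Here are three consequences, valid for all stationary ergodic sources.

\begin{cor}\label{c:count}
Let the source alphabet be countable, and let the reproduction alphabet and $\rho$ be arbitrary. Then $R(P_n,D)\to R(P,D)$ with probability 1 for every $P$ and every $D\geq0$, except possibly at a $D>0$ where $R(P,\cdot)$ jumps from $\infty$ to a finite value.
\end{cor}

\begin{cor}\label{c:metric}
Let both alphabets be the same complete separable metric space, and let $\rho=\psi(d(x,y))$ with $\psi$ continuous, nondecreasing, and zero exactly at $0$. Then $R(P_n,D)\to R(P,D)$ with probability 1 for every $P$ and every $D\geq 0$.
\end{cor}

\begin{cor}\label{c:moment}
In Corollary~\ref{c:metric} take $\rho=d^p$ with $p>0$. If $P$ has a finite $p$th moment, then for {\em every} family $\{Q_\theta\}$ we have $R^\Theta(P_n,D)\to R^\Theta(P,D)$ with probability 1 at each continuity point $D>0$. The moment condition is necessary for this, unless $R(P,\cdot)\equiv\infty$.
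\end{cor}

These cover, for instance, squared error in a separable Banach space of infinite dimension. They are proved in Section~\ref{s:examples}, together with counterexamples that mark the limits of the theorems. Section~\ref{s:further} treats other estimators and arbitrary families, and Section~\ref{s:proofs} contains the remaining proofs.

Several of our tools have precedents. The duality we use is a version of Csisz\'ar's \cite{Cs}; see \cite{Lin} for its counterpart for mixture likelihoods, and \cite{Pat} for the use of convexity in proving consistency of maximum likelihood. Steele \cite{St} applied the subadditive ergodic theorem to empirical suprema. The enlarged alphabet is suggested by the role of almost surely shattered sets in the work of Talagrand \cite{Tal} and of Vapnik and Chervonenkis \cite[Ch.~3]{Vap}. Finite partitions and generic counterexamples appear in the study of uniform ergodic theorems \cite{vH,AN}. Defeating an estimator by successive small changes of a process is a standard device in ergodic theory; see, e.g., \cite{OW}.

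\section{Main Results}\label{s:results}

The source alphabet $A$ and reproduction alphabet $\hat A$ are Borel spaces, and $\rho:A\times\hat A\to[0,\infty)$ is measurable. Unless stated otherwise, $(X_n)$ is stationary and ergodic with marginal $P$. We write $P_{x_1^n}$ for the empirical distribution of a string, $P_n:=P_{X_1^n}$, and $\mu f:=\int f\,d\mu$. Logarithms are natural, and partitions are finite and measurable. Rates take values in $[0,\infty]$, continuity refers to that space, and $D\pm$ denotes one-sided limits.

\subsection{Estimation Problems and Plug-in Estimators}

For distributions $\mu$ on $A$ and $Q$ on $\hat A$, let $R(\mu,Q,D)$ be the infimum of the relative entropy $H(W\|\mu\times Q)$ over joint laws $W$ with first marginal $\mu$ and $W\rho\leq D$. Put
\[
R^\Theta(\mu,D):=\inf_{\theta\in\Theta}R(\mu,Q_\theta,D).
\]
When the family contains all distributions on $\hat A$ we omit $\Theta$, and $R(\mu,D)$ is the usual rate-distortion function. For $0<s\leq\infty$ define
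\[
k_{s,y}(x):=e^{-s\rho(x,y)},\qquad g_{s,Q}(x):=-\log\int k_{s,y}(x)\,Q(dy),
\]
where $k_{\infty,y}(x):=\ind\{\rho(x,y)=0\}$. We abbreviate $g_{s,Q_\theta}$ to $g_{s,\theta}$.

We take three facts from \cite[Sec.~V and Thm.~4]{HK}. First,
\begin{equation}\label{e:rep}
R(\mu,Q,D)=\sup_{0<s<\infty}\,[\mu g_{s,Q}-sD].
\end{equation}
Second, as follows from \eqref{e:rep}, if $\mu\geq a\nu$ for distributions $\mu,\nu$ and $0<a\le1$, then
\begin{equation}\label{e:mono}
R^\Theta(\mu,D)\geq aR^\Theta(\nu,D/a).
\end{equation}
Third, wherever $R^\Theta(P,\cdot)$ is left-continuous,
\begin{equation}\label{e:ub}
\limsup_n R^\Theta(P_n,D)\leq R^\Theta(P,D)\quad\text{w.p.1.}
\end{equation}

At a jump, convergence can fail even on a binary alphabet \cite[Sec.~III-D]{HK}. We therefore call the plug-in estimator {\bf consistent} for a source if $R^\Theta(P_n,D)\to R^\Theta(P,D)$ w.p.1 at every $D>0$ where $R^\Theta(P,\cdot)$ is continuous. This omits at most countably many positive levels, and at most one in the nonparametric problem.

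\subsection{Consistency}

We start with the nonparametric problem. Suppose that $R(P,D)<\infty$ for some $D$. An optimal reproduction distribution need not exist. However, for $0<s<\infty$ the functional $h\mapsto-P\log h$ has an a.e.\ unique minimizer $h_s$ in the closed convex hull of $\{k_{s,y}:y\in\hat A\}$ in $L^2(P)$; see Section~\ref{s:dual}. The Kuhn--Tucker condition for this minimum is $\sup_yP(k_{s,y}/h_s)\leq1$, cf.\ \cite{Cs}. Consistency is equivalent to a truncated empirical version of it. Let $\mathcal W$ be the set of measurable functions on $A$ that are bounded away from $0$ and $\infty$.

\begin{thm}\label{t:np}
Let $\rho$ and the stationary ergodic source be arbitrary.
\begin{itemize}
\item[(i)] For all $D\geq0$, with at most one exception, $R(P_n,D)$ converges w.p.1 to a constant in $[0,\infty]$.
\item[(ii)] If $R(P,\cdot)\not\equiv\infty$, the estimator is consistent if and only if, for all $0<s<\infty$ and $0<\eta\leq1$,
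\begin{equation}\label{e:KT}
\limsup_n\,\sup_{y\in\hat A}\,P_n\Big(\frac{k_{s,y}}{\max\{h_s,\eta\}}\Big)\leq1\quad\text{w.p.1.}
\end{equation}
\item[(iii)] In all cases the estimator is consistent if, for all $0<s<\infty$ and $w\in\mathcal W$,
\begin{equation}\label{e:U}
\limsup_n\,\sup_yP_n(wk_{s,y})\leq\sup_yP(wk_{s,y})\quad\text{w.p.1.}
\end{equation}
If \eqref{e:U} holds for $s=\infty$ and all $w\in\mathcal W$, then $R(P_n,0)\to R(P,0)$ w.p.1.
\end{itemize}
\end{thm}

These conditions involve single letters $y$ only. For a given $s$, the ergodic theorem shows that \eqref{e:U} follows from:
\begin{itemize}
\item[B.] For each $\eps>0$ there are finitely many measurable functions $u_j$ and letters $y_j$ such that $P(u_j-k_{s,y_j})^+\leq\eps$, and every $k_{s,y}$ lies below some $u_j$ everywhere.
\end{itemize}

Next we describe the limit. Let $\mathsf K$ be the compact metrizable space of probability measures on $[0,\infty]$. A {\em profile} is a measurable map $f:A\to\mathsf K$. The profile of $Q_\theta$ is the map $f_\theta$ that sends $x$ to the law of $\rho(x,Y)$ for $Y\sim Q_\theta$. For $0<s<\infty$ put
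\[
G_s(\kappa):=-\log\int e^{-st}\kappa(dt),\qquad r(\mu,f,D):=\sup_{0<s<\infty}[\mu G_s(f)-sD].
\]
Each $G_s:\mathsf K\to[0,\infty]$ is continuous and convex, and $R(\mu,Q_\theta,D)=r(\mu,f_\theta,D)$.

The {\em trace} $\Gamma(x_1^m)$ of the family on a string is the closure in $\mathsf K^m$ of
$\{(f_\theta(x_1),\dots,f_\theta(x_m)):\theta\in\Theta\}$. Call a profile $f$ {\bf virtual} if, for every $m$,
\[
(f(x_1),\dots,f(x_m))\in\Gamma(x_1^m)\quad\text{for $P^m$-a.e.\ }x_1^m .
\]
Thus the family can imitate $f$ on almost every finite sample, with a parameter that may depend on the sample. Likewise, a {\bf virtual letter} is a measurable $v:A\to[0,\infty]$ such that, for every $m$ and $P^m$-a.e.\ $x_1^m$, the vector $(v(x_i))_{i\le m}$ is in the closure of $\{(\rho(x_i,y))_{i\le m}:y\in\hat A\}$. Define
\[
\Rv^\Theta(P,D):=\inf_{f\text{ virtual}}r(P,f,D).
\]

We use two regularity conditions.
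\begin{itemize}
\item[S.] Some countable $\Theta_0\subseteq\Theta$ has the same traces as $\Theta$ on all strings.
\item[M.] Either S holds, or $\Theta$ is a Borel space and $\theta\mapsto Q_\theta$ is measurable.
\end{itemize}
Condition M only ensures measurability, and it always holds in the nonparametric problem.

\begin{thm}\label{t:iid}
If the source is memoryless and M holds, then
\[
R^\Theta(P_n,D)\to\Rv^\Theta(P,D)\quad\text{w.p.1}
\]
at every continuity point $D>0$ of the right side. Hence the estimator is consistent if and only if $\Rv^\Theta(P,D+)=R^\Theta(P,D+)$ for all $D$. In the nonparametric problem, the same holds with the infimum restricted to countable mixtures $f(x)=\sum_jq_j\delta_{v_j(x)}$ of virtual letters.
\end{thm}

In other words, the nonparametric estimator converges to the rate-distortion function of $P$ for the alphabet of virtual letters, where reproducing $x$ by $v$ costs $v(x)$.

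With memory, the limit is not determined by $P$ (Section~\ref{ex:memory}), and we look for the worst case. For a partition $\pi$ of $A$, write $\mu=_\pi P$ if $\mu(C)=P(C)$ for all $C\in\pi$. Define
\[
\Rlow^\Theta(P,D):=\sup_{D'>D}\,\sup_\pi\,\inf\big\{R^\Theta(\mu,D'):\ \mu=_\pi P,\ \mu\text{ has finite support}\big\}.
\]

\begin{thm}\label{t:erg}
\begin{itemize}
\item[(i)] For every $\rho$, every family, every stationary ergodic source and every $D\geq0$,
\[
\liminf_nR^\Theta(P_n,D)\geq\Rlow^\Theta(P,D)\quad\text{w.p.1.}
\]
\item[(ii)] If S holds, there is a stationary ergodic source with marginal $P$ for which equality holds w.p.1 at every continuity point $D>0$ of $\Rlow^\Theta(P,\cdot)$.
\item[(iii)] The estimator is consistent for all stationary ergodic sources with marginal $P$ if, and under S only if,
\begin{equation}\label{e:L}
\Rlow^\Theta(P,D)\geq R^\Theta(P,D+)\quad\text{for all }D\geq0.
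\end{equation}
\end{itemize}
\end{thm}

It was observed in \cite{HK} that consistency does not require continuity in $P$. Condition \eqref{e:L} shows what it does require: lower semicontinuity along finitely supported distributions that agree with $P$ on finer and finer partitions.

Condition S holds if $\Theta$ is separable and A1 of \cite{HK} holds, because A1 says exactly that each $\theta\mapsto f_\theta(x)$ is continuous. It also holds for {\em every} family if $\rho$ is continuous in one of its arguments and that argument ranges over a separable metric space. For continuity in $y$, give the family the weak topology. For continuity in $x$, fix $m$ and a set $U$ from a countable base of $\mathsf K^m$. The sets $\{x_1^m:(f_\theta(x_i))_i\in U\}$ are open, so countably many of them have the same union as all of them.

Two limitations remain. We make no claim of convergence at jumps. Also, in the parametric problem with memory we determine the worst case, and not the behavior of each individual source. Sections~\ref{ex:sep} and~\ref{ex:osc} show that S cannot be dropped from Theorem~\ref{t:erg}, and that Theorem~\ref{t:np}(i) is false for parametric families.

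\section{Examples}\label{s:examples}

Several examples use the following consequence of \eqref{e:rep} and Jensen's inequality:
\begin{equation}\label{e:slb}
R(P,D)\geq-sD-\log\sup_yPk_{s,y},\qquad 0<s<\infty .
\end{equation}

\subsection{Nonparametric Consistency: Semicontinuous Distortion}\label{ex:lsc}

Let $\hat A$ be a separable metric space, and suppose that for $P$-a.e.\ $x$ all the sets $\{y:\rho(x,y)\leq t\}$ are compact. We check B for $0<s\leq\infty$ by Wald's covering argument \cite{Wald}.

Embed $\hat A$ densely in a compact metric space $Z$, and set $k_{s,z}:=0$ for $z\notin\hat A$. For a.e.\ $x$ the map $z\mapsto k_{s,z}(x)$ is upper semicontinuous. Hence the supremum of $k_{s,y}$ over the letters in a ball about $z$ decreases a.e.\ to $k_{s,z}$ as the ball shrinks. For each $z$ choose a ball for which the difference has integral at most $\eps$. A finite subcover gives B, where $y_j$ is the center of the ball if that lies in $\hat A$, and is arbitrary otherwise.

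So lower semicontinuity can replace continuity in \cite[Cor.~6]{HK}. Note that for $s=\infty$ the argument uses only the sets with $t=0$.

\subsection{Nonparametric Consistency: Discrete and Metric Alphabets}

Suppose that $A$ is a separable metric space and $\{k_{s,y}:y\in\hat A\}$ is equicontinuous. As in \cite{Rao}, there is a partition $C_0,\dots,C_N$ such that $P(C_0)\leq\eps$ and every $k_{s,y}$ oscillates by at most $\eps$ on each other cell. Let $u_y$ equal $1$ on $C_0$, and on $C_i$ let it equal $\sup_{C_i}k_{s,y}$ rounded up to a multiple of $\eps$. There are finitely many distinct $u_y$, and $P(u_y-k_{s,y})\leq3\eps$. So B holds.

A countable alphabet with the discrete metric satisfies this hypothesis for all $s\leq\infty$, which proves Corollary~\ref{c:count}.

In Corollary~\ref{c:metric}, $e^{-s\psi}$ is uniformly continuous, so B holds for $s<\infty$. Section~\ref{ex:lsc} gives B for $s=\infty$. It remains to exclude a jump at a positive $D$. If $R(P,\cdot)\not\equiv\infty$, some $Q$ has $Pg_{1,Q}<\infty$. Averaging with another distribution, we may assume that $Q$ has full support. Then $g_{s,Q}/s$ decreases to $0$ as $s\to\infty$, so $Pg_{s,Q}=o(s)$ by dominated convergence. By \eqref{e:rep}, the convex function $R(P,\cdot)$ is finite on $(0,\infty)$, and hence continuous there.

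\subsection{Parametric Consistency for Arbitrary Families}

We prove Corollary~\ref{c:moment} by checking \eqref{e:L}. Fix a finite $c>\Rlow^\Theta(P,D)$, a level $D'>D$, and a ball $B$ with center $o$, radius $r_0$ and $P(B)\geq1/2$. Given $\delta>0$, choose a partition $\pi$ refining $\{B,B^c\}$ whose cells have diameter at most $\delta$, apart from exceptional cells whose union $C_0$ satisfies
\[
\int_{C_0}(1+d(x,o)^p)\,P(dx)\leq\delta .
\]
There are $\mu=_\pi P$, $\theta$, and a pair $(U,V)\sim W$ with $U\sim\mu$, $H(W\|\mu\times Q_\theta)<c$ and $W\rho\leq D'$. Let $W_C$ be the law of $V$ given $U\in C$. By convexity and the triangle inequality,
\[
\sum_{C\in\pi}P(C)H(W_C\|Q_\theta)\leq c,\qquad H(W_B\|Q_\theta)\leq2c,\qquad \int d(o,y)^p\,W_B(dy)\leq2^p(r_0^p+2D').
\]
Reproduce $x$ according to $W_C$ when it lies in a nonexceptional cell $C$, and according to $W_B$ when $x\in C_0$. Under $P$ this channel has rate at most $c+2c\delta$ relative to $Q_\theta$. Its distortion is at most $E(d(U,V)+\delta)^p+O(\delta)\leq D'+o(1)$ as $\delta\to0$, uniformly in $W$. Letting $\delta\downarrow0$ and $D'\downarrow D$ gives $R^\Theta(P,D+)\leq c$.

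If the moment is infinite, take the family of all finitely supported distributions. Then $R^\Theta(P,\cdot)\equiv\infty$. This family is weakly dense, so Lemma~\ref{l:grid} below gives $R^\Theta(P_n,D')\leq R(P_n,D)$ for $D'>D$. By Corollary~\ref{c:metric}, the estimate at $D'$ stays bounded whenever $R(P,D)<\infty$.

\subsection{Convergence to the Wrong Limit}\label{ex:cos}

Let $P$ be uniform on $[0,2\pi]$, $\hat A=\{1,2,\dots\}$, and $\rho(x,y)=1-\cos(xy)$. By Dirichlet's approximation theorem, on any finite set some $\rho(\cdot,y)$ is as small as we like. Thus $v\equiv0$ is a virtual letter, and $R(P_n,D)=0$ for every sample and every $D>0$. On the other hand $Pk_{s,y}=e^{-s}I_0(s)\leq e^{-s+s^2/4}$, where $I_0$ is the modified Bessel function. So \eqref{e:slb} gives $R(P,D)\geq(1-D)^2$ for $D<1$.

\subsection{Failure Caused by Memory}\label{ex:memory}

Let $A=\prod_{m\geq1}\{1,\dots,2^m\}$, and let $P$ be the product of the uniform distributions. The letters are the pairs $y=(m,j)$ with $j\le2^m$, and $\rho(\cdot,y)$ is $0$ on $C_y:=\{x:x(m)=j\}$ and $1$ elsewhere. Condition S holds, and \eqref{e:slb} gives $R(P,D)>0$ for $D<1/2$.

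For the memoryless source,
\[
\sup_{m>M,\,j}P_n(C_{m,j})^2\leq(P_n\times P_n)\{x(m)=x'(m)\text{ for some }m>M\}.
\]
By the strong law for $U$-statistics, the right side has limit at most $2^{-M}$. Only finitely many letters have $m\leq M$, so \eqref{e:U} holds and the estimator is consistent.

Now approximate a measurable set $C$ by cylinders, to see that $P(C\mid x(m))\to P(C)$ in $L^1(P)$. Hence, for any partition, some $C_y$ meets all cells of positive probability. It follows that $\Rlow(P,\cdot)\equiv0$. By Theorem~\ref{t:erg}(ii), some ergodic source with the same marginal has $\liminf_nR(P_n,D)=0$ for all $D>0$.

\subsection{The Role of Separability}\label{ex:sep}

Let $P$ be Lebesgue measure on $A=\mathbb R/\mathbb Z$. The letters are the pairs $y=(p,z)$ with $p$ prime and $z\in A$, and $\rho(\cdot,y)$ is $0$ on $C_y:=\{x:px=z\}$ and $1$ elsewhere. By \eqref{e:slb}, $R(P,D)=\infty$ for $D<1$. The averages $p^{-1}\sum_{j<p}\ind_C(x+j/p)$ tend to $P(C)$ in $L^2(P)$, so $\Rlow(P,\cdot)\equiv0$ as before. Thus \eqref{e:L} fails.

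Nevertheless the estimator is consistent for every ergodic source with marginal $P$. By \eqref{e:U} it suffices to show that $\sup_yP_n(C_y)\to0$. Let $b_n$ be the largest multiplicity of a value in $X_1^n$. Since $P$ has no atoms, $b_n/n\to0$ w.p.1 and in mean. For $p\leq L$ we have $P_n(C_y)\leq Lb_n/n$. Fix $m$, and let $E_L$ be the event that $X_i-X_j$ has prime order greater than $L$ for some $i,j\leq m$. Outside $E_L$, a set $C_y$ with $p>L$ contains at most $b_m$ terms of $X_1^m$. Averaging over sliding windows gives
\[
\limsup_n\sup_yP_n(C_y)\leq E[b_m]/m+\Prob(E_L)\quad\text{w.p.1.}
\]
The events $E_L$ decrease to the empty set. Let $L\to\infty$ and then $m\to\infty$.

\subsection{Convergence Failure in the Parametric Problem}\label{ex:osc}

Let $A$ be the group of 2-adic integers, and let $X_i=Z+i$ with $Z$ Haar distributed. Put $N_l=2^{l^2}$, $\Theta=\{(l,z):l\geq1,\ z\in N_lA\}$, and $\hat A=\Theta\times\{0,1\}$. Let $Q_\theta$ be uniform on $\{\theta\}\times\{0,1\}$, and set
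\[
\rho(x,(l,z,b)):=\begin{cases}1,&x-z\in\{1-N_l,\dots,0\},\\ 10b,&x-z\in\{1,\dots,N_l\},\\ 10,&\text{otherwise.}\end{cases}
\]
Let $t_l$ be the first time $i\ge1$ with $X_i\in N_lA$. It is uniform on $\{1,\dots,N_l\}$, so $t_l/N_{l-1}\to\infty$ w.p.1 by the Borel--Cantelli lemma.

Fix $D\in[1/2,1)$. At $n=2t_l$, the parameter $(l,X_{t_l})$ gives a rate of at most $\frac12\log2<0.35$. At $n=t_l$ with $l$ large, parameters of level below $l$ give infinite rate. For a parameter of level at least $l$, the whole sample falls under one case in the definition of $\rho$. Only the second case allows distortion $D$, and it forces $\Prob(b=1)\leq0.1$, at a rate above $0.36$. So the estimator oscillates w.p.1 on a whole interval of distortion levels.

\section{Further Results}\label{s:further}

\subsection{More General Estimators}

One might hope to repair the failures above by a penalty, a sieve, or a different method altogether. An {\em estimator} is any sequence of measurable maps $\varphi_n:A^n\times(0,\infty)\to[0,\infty]$. It {\em succeeds} on a stationary ergodic source $(Y_n)$ with marginal $P'$ if $\varphi_n(Y_1^n,D)\to R^\Theta(P',D)$ in probability for Lebesgue-a.e.\ $D$. A {\em periodic source} repeats a fixed finite word from a uniformly random starting point. Such a source is stationary and ergodic.

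\begin{thm}\label{t:univ}
Let $\rho$ and the family be arbitrary. Suppose that some estimator succeeds on all periodic sources and on all stationary ergodic sources with marginal $P$. Then the plug-in estimator is consistent for all stationary ergodic sources with marginal $P$.
\end{thm}

Under S, therefore, the validity of \eqref{e:L} for all $P$ is the exact condition for $R^\Theta$ to be estimable from ergodic data by any method. For the distortion measures of Sections~\ref{ex:cos} and~\ref{ex:memory}, no estimator succeeds on all ergodic sources.

\subsection{Distortion Measures That Allow Every Family}

For which $\rho$ can A1 and A2 simply be deleted? For bounded $\rho$ the answer follows from Theorem~\ref{t:erg} and a theorem of van Handel \cite{vH}. A sequence of letters $(y_j)$ is {\em Boolean $\sigma$-independent} if there are $\alpha<\beta$ such that, for each $J\subseteq\mathbb N$, some $x$ has $\rho(x,y_j)<\alpha$ for all $j\in J$ and $\rho(x,y_j)>\beta$ for all $j\notin J$.

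\begin{cor}\label{c:all}
Suppose that $\rho$ is bounded and that $\{\rho(\cdot,y):y\in\hat A\}$ has a countable dense subset for pointwise convergence. The plug-in estimator is consistent for every family and every stationary ergodic source if and only if there is no Boolean $\sigma$-independent sequence of letters.
\end{cor}

\section{Proofs}\label{s:proofs}

Call $\Lambda:(0,\infty)\to[0,\infty]$ {\em admissible} if it is finite, concave and nondecreasing, or is identically $\infty$. Then $\Lambda(s)/s$ is nonincreasing. The functions $s\mapsto\mu G_s(f)$ are admissible, and so are infima and pointwise limits of admissible functions. Put $\Lambda^*(D):=\sup_s[\Lambda(s)-sD]$. Taking $D$ to be a supergradient at $s$ shows that
\begin{equation}\label{e:conj}
\Lambda(s)=\inf_{D\geq0}[\Lambda^*(D)+sD].
\end{equation}

Let $\mathcal F$ be a convex set of profiles, and put $r_{\mathcal F}(D):=\inf_{f\in\mathcal F}r(\mu,f,D)$ and $\Lambda_{\mathcal F}(s):=\inf_{f\in\mathcal F}\mu G_s(f)$. Since $r$ is jointly convex in $(f,D)$, the function $r_{\mathcal F}$ is convex and nonincreasing. Applying \eqref{e:conj} to each $f$, and then convex duality, gives
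\begin{equation}\label{e:slope}
\Lambda_{\mathcal F}(s)=\inf_{D\geq0}[r_{\mathcal F}(D)+sD],\qquad r_{\mathcal F}(D+)=\Lambda_{\mathcal F}^*(D).
\end{equation}

The next lemma reduces everything to finitely many values of $s$.

\begin{lem}\label{l:grid}
Given finite $0\leq D<D'$ and $0\leq c<c'$, there are $\eta>0$ and a finite set $\Sigma$ of positive rationals with the following property. If $\Lambda$ is admissible and $\Lambda(s)\leq c+sD+\eta$ for all $s\in\Sigma$, then $\Lambda^*(D')\leq c'$.
\end{lem}

\begin{IEEEproof}
Take $\eta=(c'-c)/2$ and $\Sigma=\{\delta,2\delta,\dots,J\delta\}$, where $\delta$ is rational, $\delta D\leq\eta$, and $J\delta(D'-D)\geq c'$. For $s\leq J\delta$, monotonicity gives $\Lambda(s)\leq c+(s+\delta)D+\eta\leq c'+sD$. For $s>J\delta$, we have $\Lambda(s)/s\leq\Lambda(J\delta)/(J\delta)\leq D'$.
\end{IEEEproof}

\subsection{Measurability}

The infimum of a Borel function over a variable in a Borel space is universally measurable in the remaining variables \cite[Prop.~7.47]{BS}. This covers the extrema below over letters, over all $Q$, and over a Borel space $\Theta$. Under S, extrema of continuous functions of the traces can be taken over $\Theta_0$. We work with completed measures. When convenient, we identify $A$ with a Borel subset of $[0,1]$.

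\subsection{Duality}\label{s:dual}

We need Csisz\'ar's duality without any integrability assumption.

\begin{lem}\label{l:dual}
Let $\mathcal K$ be a nonempty family of measurable functions $A\to[0,1]$, and let $\mathcal H$ be its closed convex hull in $L^2(P)$. The following three numbers in $[0,\infty]$ are equal, and the second infimum is attained:
\begin{align*}
a_1&:=\inf\{-P\log h:\ h\text{ is a countable mixture of elements of }\mathcal K\},\\
a_2&:=\inf\{-P\log h:\ h\in\mathcal H\},\\
a_3&:=\sup\{P\log w:\ w\in\mathcal W,\ P(wk)\leq1\text{ for all }k\in\mathcal K\}.
\end{align*}
\end{lem}

\begin{IEEEproof}
Clearly $a_2\leq a_1$. Also $a_3\leq a_2$, since $P\log(wh)\leq\log P(wh)\leq0$ for feasible $w$ and $h$.

For $\delta>0$, the functional $J_\delta(h):=-P\log(h+\delta)$ is convex and continuous on the weakly compact set $\mathcal H$, so it has a minimizer $h^\delta$. Put $w=1/(h^\delta+\delta)$. Differentiating toward $k\in\mathcal K$ gives $P(wk)\leq P(wh^\delta)\leq1$. Hence $J_\delta(h^\delta)=P\log w\leq a_3$. The sets $\{h\in\mathcal H:J_\delta(h)\leq a_3\}$ are therefore nonempty. They are weakly compact and decrease as $\delta\downarrow0$. A common element has $-P\log h\leq a_3$. So $a_2=a_3$, and $a_2$ is attained.

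Finally, let $h\in\mathcal H$ have $-P\log h<\infty$, and let $0<\eps<1$. Since $h>0$ a.e., there are finite mixtures $h^{(j)}$ with $P\{h^{(j)}<e^{-\eps}h\}\leq\eps2^{-j}$ for $j\geq1$. Let $N(x)$ be the first $j$ with $h^{(j)}(x)\geq e^{-\eps}h(x)$. Then $\int(N-1)\,dP\leq\eps$. The countable mixture $\bar h:=\sum_j(1-\eps)\eps^{j-1}h^{(j)}$ is at least its $N$th term, so
\[
-P\log\bar h\leq-P\log h+\eps-\log(1-\eps)+\eps\log(1/\eps).
\]
Letting $\eps\downarrow0$ gives $a_1\leq a_2$.
\end{IEEEproof}

Put $F(\mu,s):=\inf_Q\mu g_{s,Q}$ for $0<s\leq\infty$. By \eqref{e:slope}, and by monotone convergence in \eqref{e:rep},
\begin{equation}\label{e:RF}
R(\mu,D+)=\sup_{0<s<\infty}[F(\mu,s)-sD],\qquad R(\mu,0)=F(\mu,\infty).
\end{equation}
Take $\mathcal K=\{k_{s,y}:y\in\hat A\}$. By Fubini's theorem and the separation theorem, every $\int k_{s,y}Q(dy)$ belongs to $\mathcal H$. So the common value in Lemma~\ref{l:dual} is $F(P,s)$. If $R(P,\cdot)\not\equiv\infty$ and $s<\infty$, this value is finite, and the minimizer $h_s$ is unique by strict convexity. Jensen's inequality also gives, for every $w\in\mathcal W$,
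\begin{equation}\label{e:jensen}
F(P_n,s)\geq P_n\log w-\log\sup_yP_n(wk_{s,y}).
\end{equation}

\subsection{Proof of Theorem~\ref{t:np}}

(i) The quantity $nF(P_n,s)=\inf_Q\sum_{i\leq n}g_{s,Q}(X_i)$ is nonnegative, and it is superadditive under concatenation of strings. By Kingman's theorem \cite[Thm.~10.1]{Wal}, $F(P_n,s)$ converges w.p.1 to a constant $\Phi(s)\in[0,\infty]$. The ergodic theorem for a fixed $Q$ gives $\Phi(s)\leq F(P,s)$. The case $s=\infty$ settles $D=0$.

On $(0,\infty)$ the function $\Phi$ is admissible. Work on the event where convergence holds for all rational $s$. By \eqref{e:RF}, $\liminf_nR(P_n,D)\geq\Phi^*(D)$. Now let $D_1<D_2<D$ and $c:=\Phi^*(D_1)<c'<\infty$. Lemma~\ref{l:grid} for $(D_1,D_2,c,c')$ applies to $F(P_n,\cdot)$ for large $n$, and gives $R(P_n,D)\leq R(P_n,D_2+)\leq c'$. Hence
\begin{equation}\label{e:sandwich}
\Phi^*(D)\leq\liminf_nR(P_n,D)\leq\limsup_nR(P_n,D)\leq\Phi^*(D-),\qquad D>0.
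\end{equation}
The convex nonincreasing function $\Phi^*$ has at most one discontinuity in $(0,\infty)$. This proves (i).

By \eqref{e:conj}, \eqref{e:RF} and \eqref{e:sandwich}, the estimator is consistent if and only if $\Phi(s)=F(P,s)$ for all $0<s<\infty$.

(iii) For each $w$ that is feasible in $a_3$, \eqref{e:U} and \eqref{e:jensen} give $\Phi(s)\geq P\log w$. So $\Phi(s)=F(P,s)$ by Lemma~\ref{l:dual}. This includes $s=\infty$.

(ii) Suppose that \eqref{e:KT} holds. Taking $w=1/\max\{h_s,\eta\}$ in \eqref{e:jensen} and letting $\eta\downarrow0$ gives $\Phi(s)\geq-P\log h_s=F(P,s)$.

Conversely, suppose that $\Phi(s)=F(P,s)$. The function $h_s$ is an a.e.\ limit of finite mixtures, so w.p.1 this convergence holds at every $X_i$. Therefore, simultaneously for all $n$, $y$ and $0<t\leq1/2$,
\[
F(P_n,s)\leq-P_n\log\big((1-t)h_s+tk_{s,y}\big)\leq-P_n\log h_s-P_n\log\big(1+t(u_y-1)\big),
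\]
where $u_y:=k_{s,y}/\max\{h_s,\eta\}$. We have $|u_y-1|\leq1/\eta$, and $\log(1+z)\geq z-z^2$ for $z\geq-1/2$. Hence
\[
t\Big(\sup_yP_nu_y-1\Big)\leq-P_n\log h_s-F(P_n,s)+t^2/\eta^2.
\]
The right side tends to $t^2/\eta^2$ w.p.1. Divide by $t$ and let $t\downarrow0$ to obtain \eqref{e:KT}.

\subsection{Proof of Theorem~\ref{t:iid}}

The main step shows that whatever the family achieves on large samples is nearly achieved by one virtual profile. We state it for any family of measurable maps $f_\theta$ from $A$ to a compact metric space $(K,d)$ of diameter at most 1. Traces and virtual maps are defined as before. Put
\[
\Delta_m(x,t):=\inf_\theta\max_{i\leq m}d(f_\theta(x_i),t_i),\qquad x\in A^m,\ t\in K^m.
\]
This is Lipschitz in $t$, and it vanishes exactly when $t\in\Gamma(x)$.

\begin{lem}\label{l:sample}
Suppose that the source is memoryless and that each $\Delta_m(\cdot,t)$ is universally measurable. Then the following holds w.p.1. Let $(\theta_n)$ be any sequence, and let $\gamma$ be any weak limit point of $P_n\circ f_{\theta_n}^{-1}$. For any $\gamma$-integrable Borel functions $\phi_1,\dots,\phi_l$ and any $\eps>0$, there is a virtual map $f$ with $|P\phi_j(f)-\gamma\phi_j|<\eps$ for all $j$.
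\end{lem}

\begin{IEEEproof}
{\em Concentration.} Let $d_W$ be the Kantorovich distance between distributions on $K$, and put
\[
Z_n(\gamma):=\inf_\theta d_W\big(\gamma,P_n\circ f_\theta^{-1}\big)=\min_{t\in\Gamma(X_1^n)}d_W\Big(\gamma,\frac1n\sum_i\delta_{t_i}\Big).
\]
By the measurable maximum theorem \cite[Thm.~18.19]{AB}, $Z_n(\gamma)$ is measurable and a minimizer can be chosen measurably. Changing one $X_i$ changes $Z_n(\gamma)$ by at most $1/n$. So McDiarmid's inequality \cite{McD} gives $\Prob\{|Z_n(\gamma)-EZ_n(\gamma)|>\eps\}\leq2e^{-2n\eps^2}$.

Each $Z_n$ is 1-Lipschitz on a separable space. Hence, w.p.1, $Z_n(\gamma)-EZ_n(\gamma)\to0$ for all $\gamma$ simultaneously. On this event, every limit point in the statement satisfies $\liminf_nEZ_n(\gamma)=0$. This is a deterministic property of $\gamma$, so from now on we fix a nonrandom $\gamma$ that has it.

{\em Subsampling.} Let $(t_1,\dots,t_n)$ be the chosen minimizer, and put $\nu_n:=n^{-1}\sum_i\delta_{(X_i,t_i)}$. These are random distributions on the compact space $[0,1]\times K$. Along a subsequence, $EZ_n(\gamma)\to0$ and $\nu_n$ converges in law to a random $\nu$. The marginals of $\nu$ are $P$ and $\gamma$ almost surely.

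Fix $m$. Draw $m$ distinct indices uniformly from $\{1,\dots,n\}$, independently of the data, and let $\xi_n$ be the law of the $m$ selected pairs $(X_i,t_i)$. It is within $m^2/n$ of $E[\nu_n^m]$ in total variation, so $\xi_n\to\xi:=E[\nu^m]$ weakly. A subvector of an element of a trace lies in the corresponding trace, so $\xi_n\Delta_m=0$.

All the $\xi_n$ and $\xi$ have the same marginal $P^m$ in the $x$ variables. The bounded measurable map $x\mapsto\Delta_m(x,\cdot)$, with values in the separable space $C(K^m)$, can be approximated in $L^1(P^m)$ by continuous maps on $[0,1]^m$. It follows that $\xi\Delta_m=0$. We can therefore fix one realization $\nu$, with marginals $P$ and $\gamma$, such that $\nu^m\Delta_m=0$ for all $m$.

Write $\nu=P(dx)\nu_x(dt)$. Traces are closed, so for $P^m$-a.e.\ $x_1^m$,
\[
\operatorname{supp}\nu_{x_1}\times\dots\times\operatorname{supp}\nu_{x_m}\subseteq\Gamma(x_1^m).
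\]
Thus every measurable $f$ with $f(x)\in\operatorname{supp}\nu_x$ a.e.\ is virtual. Moreover $\nu_x$ is a point mass at each atom $x$ of $P$, because $\Gamma(x,x)$ lies in the diagonal.

{\em Selection.} Choose a measurable $\chi$ such that $\chi(x,U)\sim\nu_x$ for $U$ uniform on $[0,1]$. Split the complement of the atoms into sets $B_1,\dots,B_N$ of probability at most $1/N$. With independent uniform $U_1,\dots,U_N$, define $f(x):=\chi(x,U_i)$ on $B_i$. At an atom let $f(x)$ be the point carrying $\nu_x$. By Fubini's theorem, $f$ is almost surely virtual.

For bounded $\phi$, the random variable $P\phi(f)$ has mean $\gamma\phi$ and variance at most $\|\phi\|_\infty^2/N$. By truncation, $P\phi(f)\to\gamma\phi$ in probability as $N\to\infty$ for every $\gamma$-integrable $\phi$. For large $N$ some realization of $f$ is as required.
\end{IEEEproof}

Apply the lemma to the profiles; M gives its measurability hypothesis. Fix $D<D'$ and $c<c'$, and take $\Sigma,\eta$ from Lemma~\ref{l:grid}.

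Suppose that $\liminf_nR^\Theta(P_n,D)<c$ for a realization on which Lemma~\ref{l:sample} holds. Along a subsequence there are $\theta_n$ with $P_nG_s(f_{\theta_n})\leq c+sD$ for all $s$. Since $G_s$ is nonnegative and continuous, a limit point $\gamma$ satisfies $\gamma G_s\leq c+sD$. So some virtual $f$ has $PG_s(f)\leq c+sD+\eta$ on $\Sigma$, and $\Rv^\Theta(P,D')\leq c'$.

In the other direction, let $f$ be virtual with $r(P,f,D)\leq c$. With probability 1, $(f(X_i))_{i\leq n}\in\Gamma(X_1^n)$ for all $n$, and $P_nG_s(f)<c+sD+\eta$ on $\Sigma$ for large $n$. For each such $n$, some $f_\theta$ satisfies the same strict inequalities. So $R^\Theta(P_n,D')\leq c'$.

Together these give, w.p.1 for each $D>0$,
\begin{equation}\label{e:iid}
\Rv^\Theta(P,D+)\leq\liminf_nR^\Theta(P_n,D)\leq\limsup_nR^\Theta(P_n,D)\leq\Rv^\Theta(P,D-).
\end{equation}
The first two assertions follow.

For the nonparametric problem, let $\mathcal F$ be the convex set of countable mixtures of virtual letters, and take $\mu=P$ in \eqref{e:slope}. On a finite sample such a mixture is approximated by finitely supported $Q$, so it is a virtual profile. Thus \eqref{e:iid} gives $\limsup_nR(P_n,D)\leq r_{\mathcal F}(D-)$.

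Fix $s<\infty$, and let $w\in\mathcal W$ satisfy $P(we^{-sv})\leq1$ for all virtual letters $v$. Apply Lemma~\ref{l:sample} to the maps $x\mapsto(w(x),\rho(x,y))$ into $[0,\sup w]\times[0,\infty]$, with $\phi(a,t)=ae^{-st}$. Every virtual map of this family is a.e.\ of the form $(w,v)$ with $v$ a virtual letter. Hence $\limsup_n\sup_yP_n(wk_{s,y})\leq1$ w.p.1, and \eqref{e:jensen} gives $\liminf_nF(P_n,s)\geq P\log w$. Lemma~\ref{l:dual} with $\mathcal K=\{e^{-sv}\}$ now yields $\liminf_nF(P_n,s)\geq\Lambda_{\mathcal F}(s)$. By \eqref{e:slope} and \eqref{e:RF}, $\liminf_nR(P_n,D)\geq r_{\mathcal F}(D+)$, which completes the proof.

\subsection{Proof of Theorem~\ref{t:erg}}

(i) Fix $\pi$, $D'>D$, and $a\in(D/D',1)$. With probability 1, eventually $P_n(C)\geq aP(C)$ for all $C\in\pi$. Put $\mu_n:=\sum_CP(C)P_n(\cdot\mid C)$; here and below, null cells are omitted from such sums. Then $\mu_n=_\pi P$ and $P_n\geq a\mu_n$. By \eqref{e:mono}, $R^\Theta(P_n,D)\geq aR^\Theta(\mu_n,D')$. Let $a\uparrow1$, and let $(\pi,D')$ run through a sequence that approaches the supremum defining $\Rlow^\Theta$.

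(ii) Fix rationals $0<D<D_1<D'$ and $c'>c>\Rlow^\Theta(P,D)$. Take $\Sigma,\eta$ from Lemma~\ref{l:grid} for $(D_1,D',c,c')$. Call a distribution $\nu$ {\em cheap} if, for some $\theta\in\Theta_0$,
\[
\nu g_{s,\theta}<c+sD_1+\eta\quad\text{for all }s\in\Sigma.
\]
Call it {\em very cheap} if this holds with $\eta$ replaced by $0$. A cheap $\nu$ has $R^\Theta(\nu,D')\leq c'$. We show that, for a generic ergodic source with marginal $P$, $P_n$ is cheap infinitely often.

{\em Step 1: for every $\pi$ there is a very cheap $\nu\ll P$ with $\nu=_\pi P$.} Consider the countably many sets
\[
\{x\in C:\ g_{s,\theta}(x)<q_s\text{ for all }s\in\Sigma\},\qquad C\in\pi,\ \theta\in\Theta_0,\ q\in\mathbb Q^\Sigma.
\]
Let $Z$ be the union of those that are $P$-null. Apply the definition of $\Rlow^\Theta$ to the common refinement of $\pi$ and $\{Z,Z^c\}$. It gives a finitely supported $\mu=_\pi P$ with $\mu(Z)=0$, and a $\theta$ with $\mu g_{s,\theta}<c+sD_1$ on $\Sigma$. By S we may take $\theta\in\Theta_0$.

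Each atom $x$ of $\mu$ lies in one of the displayed sets, say $B_x$, with this $\theta$ and with every $q_s$ arbitrarily close to $g_{s,\theta}(x)$. Since $x\notin Z$, we have $P(B_x)>0$. Take $\nu:=\sum_x\mu(\{x\})P(\cdot\mid B_x)$.

{\em Step 2: for every $\pi$ and $0<\eps<1$, $P$ is a finite mixture $\sum_ia_i\nu_i$ in which all $\nu_i=_\pi P$ and the cheap $\nu_i$ have total weight at least $1-\eps$.} Let $p$ be the smallest positive probability of a cell. Choose $0<\beta\leq\eps/2$ so small that $(c+sD_1)/(1-\beta)<c+sD_1+\eta$ on $\Sigma$.

Apply Step 1 to all refinements of $\pi$. Simple functions are dense in $L^\infty(P)$, so the constant $1$ lies in the weak closure in $L^1(P)$ of the densities of very cheap $\nu=_\pi P$. By Mazur's theorem, some finite mixture $\bar\nu=\sum_ib_i\nu_i'$ of such distributions has density within $\beta^2p$ of $1$ in $L^1(P)$.

Put $u:=1/\max\{1,d\bar\nu/dP\}$, and let $\lambda_i$ be the measure with density $u$ relative to $\nu_i'$. Then $\sum_ib_i\lambda_i\leq P$ and $\sum_ib_i(1-\lambda_i(A))\leq\beta^2p$. Keep the indices with $1-\lambda_i(A)\leq\beta p$. By Markov's inequality, their total weight is at least $1-\beta$. For these indices $\lambda_i(C)\geq(1-\beta)P(C)$ on every cell, so
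\[
\nu_i:=\sum_CP(C)\lambda_i(\cdot\mid C)\quad\text{satisfies}\quad(1-\beta)\nu_i\leq\lambda_i\leq\nu_i'.
\]
Hence $\nu_i$ is cheap. Give it weight $a_i=(1-\beta)b_i$. These weights sum to at least $(1-\beta)^2\geq1-\eps$. The remainder $P-\sum_ia_i\nu_i$ is a positive measure, and after normalization it agrees with $P$ on $\pi$. It is the last component.

{\em Step 3: category.} The stationary laws on $[0,1]^{\mathbb N}$ with marginal $P$ form a compact metrizable set in the weak topology. The ergodic ones form a $G_\delta$ subset $\mathcal E$. It contains the memoryless source, so it is a nonempty Polish space.

Because the marginal is fixed, the probability of a measurable rectangle is continuous on $\mathcal E$: approximate the indicators of its sides in $L^1(P)$ by continuous functions. The event that $P_n$ is cheap is a countable union of rectangles. Therefore
\[
\mathcal O_N:=\big\{\mathsf P\in\mathcal E:\ \mathsf P(P_n\text{ is cheap for some }n\geq N)>1-1/N\big\}
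\]
is open. We claim that it is dense.

Given a neighborhood of $\mathsf P\in\mathcal E$, there is a partition $\pi$ such that the neighborhood contains every law in $\mathcal E$ whose sequence of $\pi$-cells is distributed as under $\mathsf P$. Apply Step 2 with $\eps=1/(3N)$. Let $(C_t)$ be the cell sequence under $\mathsf P$. Let $(I_t)$ be an independent stationary Markov chain with marginal $(a_i)$, which at each step is redrawn from $(a_i)$ with probability $\zeta$ and otherwise stays put. Given both sequences, draw the $Y_t$ independently from $\nu_{I_t}(\cdot\mid C_t)$.

The process $(Y_t)$ is stationary, has marginal $P$, and has cell sequence $(C_t)$. For $\zeta>0$ it is a factor of the product of an ergodic process with mixing ones, so it is ergodic and its law lies in the neighborhood. For $\zeta=0$, conditionally on $I_1=i$ it is ergodic with marginal $\nu_i$. So for $\zeta=0$ there is an $n\geq N$ such that $P_{Y_1^n}$ is cheap with probability above $1-2\eps$. Taking $0<\zeta<\eps/n$ changes this probability by less than $\eps$. This proves the claim.

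By Baire's theorem, some source belongs to $\mathcal O_N$ for all $N$ and all choices of the rationals. For this source, w.p.1,
\[
\liminf_nR^\Theta(P_n,D)\leq\Rlow^\Theta(P,D-)\quad\text{for all }D>0.
\]
With (i), this proves (ii).

(iii) Sufficiency follows from (i) and \eqref{e:ub}. If the estimator is consistent for the source in (ii), then $\Rlow^\Theta(P,\cdot)$ and $R^\Theta(P,\cdot)$ agree outside a countable set. The first is right-continuous by definition, and \eqref{e:L} follows.

\subsection{Proof of Theorem~\ref{t:univ}}

On a word repeated many times, a successful estimator must report approximately the plug-in value of that word. We insert such repetitions, at longer and longer scales, into a source for which the plug-in value is wrong.

Fix $0<a<b<\infty$ and $0<M<\infty$, and put
\[
T(\mu):=\frac1{b-a}\int_a^b\min\{R^\Theta(\mu,D),M\}\,dD.
\]
Define $\tau_n(x_1^n)$ from $\varphi_n(x_1^n,D)$ by the same formula. On a source with marginal $P'$ on which the estimator succeeds, $\tau_n\to T(P')$ in probability. For periodic sources this says that
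\begin{equation}\label{e:per}
\tau_n(www\cdots)\to T(P_w)\quad\text{for every finite word }w,
\end{equation}
where $\tau_n$ reads the first $n$ letters. In particular, $w\mapsto T(P_w)$ is measurable. By \eqref{e:mono} and a change of variable, there is a constant $K=K(a,b,M)$ such that
\begin{equation}\label{e:robust}
\mu\geq(1-\delta)\nu\quad\Longrightarrow\quad T(\nu)\leq T(\mu)+K\delta.
\end{equation}

For an infinite sequence $x$, put $\underline T(x):=\liminf_nT(P_{x_1^n})$. By \eqref{e:robust}, deleting the first letter does not increase $\underline T$. So $\underline T(X)$ is w.p.1 constant for a stationary ergodic source $X$ with marginal $P$. It suffices to show that this constant is at least $T(P)$. Indeed, we then have $\liminf_nR^\Theta(P_n,a)\geq\min\{R^\Theta(P,b),M\}$, and we conclude by letting $b\downarrow a$ and $M\to\infty$ and using \eqref{e:ub}.

Suppose instead that $\underline T(X)<c<T(P)$. Let $\mathcal Y$ be the class of stationary processes $Y$ such that $\underline T(Y)<c$ w.p.1 and $P_{Y_1^n}(C)\to P(C)$ w.p.1 for each measurable $C$. It contains $X$.

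\begin{lem}\label{l:repeat}
Given $Y\in\mathcal Y$, $m\geq1$ and $0<\eps<1/4$, there are $Y'\in\mathcal Y$ and $n\geq m$ such that $\Prob\{\tau_n(Y')\geq c\}\leq4\eps$, and the laws of the first $m$ letters of $Y$ and $Y'$ are within $3m\eps$ in total variation.
\end{lem}

\begin{IEEEproof}
Call a word $w$ {\em good} if $1/\eps\leq|w|\leq\ell$ and $T(P_w)<c$. Choose $\ell$ so large that $Y$ has a good prefix with probability at least $1-\eps$. Cut $Y$ into frames of length $N\geq\ell/\eps$.

Parse each frame from the left into pieces, as follows. If a good word starts at the current position and fits in the frame, cut off the shortest one. Otherwise cut off a single letter. By stationarity, the expected number of single letters in a frame is at most $\eps N+\ell\leq2\eps N$. The expected number of pieces is therefore at most $3\eps N$.

Replace each piece by $q$ consecutive copies of itself, where $q$ is chosen below. Every frame now has length $qN$. Delete an initial segment whose length is independent and uniform on $\{0,\dots,qN-1\}$. The result is a stationary process $Y'$.

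For $t>2N$, the first $q(t-2N)$ letters of $Y'$ are copies of terms of $Y_1^t$, each used at most $q$ times. So their empirical distribution $\nu$ satisfies $P_{Y_1^t}\geq(1-2N/t)\nu$. Together with \eqref{e:robust}, this shows that $Y'\in\mathcal Y$.

The first letter of $Y'$ is copy number $I$ of $Y_J$, where $(I,J)$ is uniform on $\{1,\dots,q\}\times\{1,\dots,N\}$ and independent of $Y$. The first $m$ letters of $Y'$ equal $Y_J^{J+m-1}$ unless $J$ is among the last $m-1$ positions of its piece. That event has probability at most $3m\eps$, and $Y_J^{J+m-1}$ has the law of $Y_1^m$. This gives the total variation bound.

Let $w$ be the piece containing $J$, rotated cyclically to start at $J$. Its law does not depend on $q$, and $T(P_w)<c$ with probability at least $1-2\eps$. By \eqref{e:per}, there is an $n\geq m$ such that $\tau_n(www\cdots)<c$ with probability at least $1-3\eps$. Now choose $q\geq n/\eps$. With probability at least $1-\eps$ we have $I\leq q-n$, and then $Y'$ and $www\cdots$ have the same first $n$ letters.
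\end{IEEEproof}

Let $C_1,C_2,\dots$ list a countable algebra that generates the $\sigma$-algebra of $A$. Start with $Y^{(0)}=X$ and $m_0=1$. For $j\geq1$, Lemma~\ref{l:repeat} gives $Y^{(j)}\in\mathcal Y$ and $n_j\geq m_{j-1}$ such that $\Prob\{\tau_{n_j}(Y^{(j)})\geq c\}\leq2^{-j}$, and the first $m_{j-1}$ letters of $Y^{(j)}$ and $Y^{(j-1)}$ are within $2^{-j}$ in total variation. Then choose $m_j>n_j$ so large that, for each $i\leq j$, the frequency of $C_i$ in the first $m_j$ letters of $Y^{(j)}$ is within $2^{-j}$ of $P(C_i)$ in $L^1$.

The finite-dimensional laws converge in total variation, and the limits define a stationary process $Y$. Its first $m_j$ letters are within $2^{-j}$ of those of $Y^{(j)}$. Hence
\[
\Prob\{\tau_{n_j}(Y)\geq c\}\to0,\qquad P_{Y_1^{m_j}}(C_i)\to P(C_i)\ \text{ in $L^1$ for each $i$}.
\]
By the second statement and the ergodic theorem, almost every ergodic component of $Y$ has marginal $P$. The estimator succeeds on each such component. Integrating over the components gives $\tau_n(Y)\to T(P)>c$ in probability, which contradicts the first statement.

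\subsection{Proof of Corollary~\ref{c:all}}

Let $\rho\leq M$, and suppose that there is no Boolean $\sigma$-independent sequence. By \cite[Thm.~1.3]{vH}, for every $P$ and $\eps>0$ there are finitely many pairs of measurable functions $l_j\leq u_j$, with $P(u_j-l_j)\leq\eps$, such that each $\rho(\cdot,y)$ lies between some $l_j$ and $u_j$. We may take them with values in $[0,M]$. Choose $\pi$ so that they all oscillate by at most $\eps$ on each cell.

If $\mu=_\pi P$, couple $U\sim P$ and $U'\sim\mu$ so that they lie in the same cell. Then $E|\rho(U,y)-\rho(U',y)|\leq3\eps$ for all $y$. Hence $|Pg_{s,Q}-\mu g_{s,Q}|\leq3\eps se^{sM}$ for all $Q$ and $s<\infty$. Given $\Sigma$ and $\eta$ from Lemma~\ref{l:grid}, choose $\eps$ so that this is below $\eta$ on $\Sigma$. That lemma then gives \eqref{e:L} for every family.

Conversely, let $(y_j)$ be Boolean $\sigma$-independent at levels $\alpha<\beta$, and choose $p\in(0,1)$ with $(1-p)\beta>\alpha$. By \cite[App.~A]{vH}, there is a $P$ under which the events $\{\rho(\cdot,y_j)<\alpha\}$ are independent with probability $p$, and $\rho(\cdot,y_j)>\beta$ a.e.\ outside the $j$th event. Take the memoryless source and the family of point masses at the $y_j$. Then $R^\Theta(P,D)=\infty$ for $D<(1-p)\beta$. But w.p.1, for each $n$ some $j$ has $\rho(X_i,y_j)<\alpha$ for all $i\leq n$. So $R^\Theta(P_n,D)=0$ for all $D\geq\alpha$, and the estimator is not consistent.

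\end{document}
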